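\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{cor}{Corollary}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{{\mathbb R^d}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\G}{\ddot\Gamma}
\newcommand{\FC}{\mathcal FC_{\mathrm b}^\infty}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\pf}{\noindent{\it Proof}. }
\newcommand{\qed}{\quad$\blacksquare$\vspace{2mm}}

\begin{document}

\begin{center}{\Large\bf Infinite interacting diffusion particles:\\
A short construction of the equilibrium process}\end{center}
\begin{center}
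Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent Interacting diffusion particles form an infinite system in $\Rd$ in
which a pair potential $\phi$ acts through the diffusion coefficients and a
Gibbs measure $\mu$ is invariant. Kondratiev, Lytvynov, and R\"ockner
constructed the equilibrium process of this system from a Dirichlet form. We
give a short proof of their theorem. One integration by parts against Lebesgue
measure shows that the form is well defined, closable, and local. Cutting off
one linear function of the configuration shows that it is quasi-regular. The
conditions (A1), (A2), (A3) which the original theorem imposes on $\phi$ are
not needed. We also obtain, in a few lines each, the absence of collisions for
$d\ge2$ and the convergence of the scaled Dirichlet forms.
\end{abstract}

\noindent{\it Mathematics Subject Classification}. Primary: 60K35, 31C25.
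Secondary: 60J60, 82C22.

\section{Introduction}

Let $\Gamma$ be the space of locally finite subsets of $\Rd$, and let $\mu$ be
a Gibbs measure on $\Gamma$ with pair potential $\phi$ and activity $z>0$. The
best known diffusion which preserves $\mu$ is the gradient stochastic
dynamics, where $\phi$ enters through the drift. It goes back to R.~Lang
\cite{Lang}, and was constructed for singular potentials, by means of Dirichlet
forms, in \cite{Osa,Yos,AKR}.

Yu.~Kondratiev, E.~Lytvynov, and M.~R\"ockner \cite{KLR} introduced another
dynamics $({\bf X}(t))_{t\ge0}$, called infinite interacting diffusion
particles. Informally, it is given by
$$dx(t)=\sqrt2\,\exp\bigg[\frac12\sum_{y(t)\in{\bf X}(t)\setminus\{x(t)\}}
\phi(x(t)-y(t))\bigg]\,dB^x(t),\qquad x(t)\in{\bf X}(t),$$
with independent Brownian motions $B^x$. Its Dirichlet form is
\begin{equation}\label{form}
\E(F,G)=\int_\Gamma\mu(d\gamma)\int_\Rd z\,m(dx)\,
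\la\nabla_xF(\gamma+\delta_x),\nabla_xG(\gamma+\delta_x)\ra,
\end{equation}
where $m$ is Lebesgue measure and $\delta_x$ is the Dirac measure at $x$. The
main theorem of \cite{KLR}, Theorem~6.1 there, states that a conservative
diffusion is properly associated with the closure of \eqref{form}. It assumes
that $\phi$ is bounded from above outside a ball (A1). It further assumes either
a Hamza-type condition (A2), on the local integrability of
$x\mapsto\exp\big[\sum_{y\in\gamma}\phi(x-y)\vee0\big]$, or that $e^\phi$ is
integrable over that ball (A3).

The proof in \cite{KLR} treats closability twice. Under (A2), it compares $\E$
with an auxiliary weighted form, whose closability is obtained by adapting
\cite{SKR}. Under (A3), it computes the generator and bounds it in $L^2$ using
correlation functions of all orders. For quasi-regularity, it adapts a chain of
lemmas of Z.-M.~Ma and M.~R\"ockner \cite{MR00}. These extend the calculus to
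non-smooth test functions and produce a complete metric whose distance
functions have a common integrable bound on their square field. Locality is
then obtained by a further argument from \cite{MR00}.

In this paper, we replace these steps by two observations. First, the inner
integral in \eqref{form} carries no weight, so one can always integrate by
parts in $x$. Doing this for $k^{-1}\arctan(kF)$ instead of $F$ removes every
question of integrability, and gives closability and locality together.
Second, the function $\gamma\mapsto\sum_{x\in\gamma}e^{-|x|^2}$ has finite
energy, and its sublevel sets in the space of multiple configurations are
compact. This gives quasi-regularity. As a result, we prove the theorem without
(A1), (A2), or (A3). About $\mu$ we use only the Georgii--Nguyen--Zessin identity
and a bound on the first correlation function. As in \cite{KLR}, the passage
from a quasi-regular local form to a process is taken from the monograph
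\cite{MR92}. No result of \cite{KLR} or \cite{MR00} is used.

The devices we combine have predecessors. Transferring null sets by the
Georgii--Nguyen--Zessin identity appears in \cite[Lemma~3.3]{KLR}, and it is
used to close jump-type forms in \cite{KLR07}. The underlying property of $\mu$
is called insertion tolerance in \cite{HS}. That Dirichlet forms behave well
under mere almost everywhere convergence is known from B.~Schmuland's work
\cite{Sch}. Composing with functions which tend to zero, while their
derivatives tend to $\one_{\{0\}}$, is the classical way to show that a gradient
vanishes on a level set, see e.g.\ \cite[Proposition~1.3.16]{Nua}. Compact
nests on configuration spaces were obtained from cut-off functions by H.~Osada
\cite{Osa}, who builds them from the labelled particles, and by K.~Suzuki
\cite[Corollary~4.5]{Suz}, who uses the distance to a compact set. With a
linear function, neither labelling nor a Rademacher-type theorem is required.
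Finally, our treatment of collisions keeps the grid of bump functions and the
bounded-energy argument of M.~R\"ockner and B.~Schmuland \cite{RS}, which
\cite{KLR} also follows. We replace their supremum by a product, and so stay
within the cylinder functions.

The paper is arranged as follows. Section~\ref{s2} fixes the class of Gibbs
measures. Closability and locality are proved in Section~\ref{s3}. In
Section~\ref{s4}, we prove quasi-regularity and the main result,
Theorem~\ref{main}, and then exclude collisions for $d\ge2$. Section~\ref{s5}
is a supplement on the scaling limit of the form. The formula for the generator
and the tightness of the scaled processes \cite[Theorems~5.1 and 7.2]{KLR} are
separate statements, which we neither use nor discuss.

\section{Gibbs measures and insertion of a particle}\label{s2}

Let $d\in\N$ and $\D:=C_0^\infty(\Rd)$. By $\G$ we denote the space of
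$\Z_+$-valued Radon measures on $\Rd$, and we write
$\la h,\gamma\ra:=\int h\,d\gamma$. The space $\G$ carries the vague topology,
generated by the maps $\la\varphi,\cdot\ra$, $\varphi\in\D$; countably many of
these maps suffice. It is Polish, and a closed set $K\subset\G$ is compact if
$\sup_{\gamma\in K}\gamma(\Lambda)<\infty$ for all compact $\Lambda\subset\Rd$
(see \cite{Kal}). We identify $\gamma\in\Gamma$ with $\sum_{x\in\gamma}\delta_x$.
Then $\Gamma$ is a $G_\delta$ subset of $\G$, and measures on $\Gamma$ are
regarded as measures on $\G$.

A pair potential is an even Borel function $\phi:\Rd\to\R\cup\{+\infty\}$ which
is finite on $\Rd\setminus\{0\}$. Put $W(x,\gamma):=\sum_{y\in\gamma}\phi(x-y)$
if this series converges absolutely, and $W(x,\gamma):=+\infty$ otherwise. By
\cite[Theorem~2]{NZ}, the Gibbs measures for $\phi$ and $z$ are the probability
measures $\mu$ on $\Gamma$ which satisfy the Georgii--Nguyen--Zessin identity
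\begin{equation}\label{GNZ}
\int\mu(d\gamma)\sum_{x\in\gamma}h(\gamma,x)
=\int\mu(d\gamma)\int z\,m(dx)\,e^{-W(x,\gamma)}\,h(\gamma+\delta_x,x)
\end{equation}
for all measurable $h\ge0$. From now on, $\mu$ is a Gibbs measure for which the
following two conditions hold.
\begin{description}
\item[(I)] ({\it Integrability}) $\int|1-e^{-\phi}|\,dm<\infty$.
\item[(B)] ({\it Bounded density}) There is $\xi>0$ such that
$\int\la h,\gamma\ra\,\mu(d\gamma)\le\xi\int h\,dm$ for all Borel
$h:\Rd\to[0,\infty]$.
\end{description}

This covers both classes of measures admitted in \cite{KLR}. The first consists
of the tempered Gibbs measures for superstable, lower regular potentials
satisfying (I). The second consists of the limits of finite volume Gibbs measures
with empty boundary conditions, where $\phi$ is stable with constant $B$ and
$\int|1-e^{-\phi}|\,dm<z^{-1}e^{-1-2B}$. For both classes, the correlation
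functions obey Ruelle's bound $k_\mu^{(n)}\le\xi^n$ \cite{Ru69,Ru70}, and (B) is
the case $n=1$.

We set $\sigma:=\mu\otimes zm$. For a Borel function $F$ on $\G$, let
$$F^+(\gamma,x):=F(\gamma+\delta_x).$$

\begin{lem}\label{insert}
If $N\subset\G$ is a Borel set with $\mu(N)=0$, then $\gamma+\delta_x\notin N$
for $\sigma$-a.e.\ $(\gamma,x)$. Hence, $F_n\to F$ $\mu$-a.e.\ implies
$F_n^+\to F^+$ $\sigma$-a.e., and $F=0$ $\mu$-a.e.\ implies $F^+=0$
$\sigma$-a.e.
\end{lem}

\pf Fix $x\in\Rd$. Since $|t|\wedge1\le2|1-e^{-t}|$, conditions (B) and (I) give
$$\int\sum_{y\in\gamma}\big(|\phi(x-y)|\wedge1\big)\,\mu(d\gamma)
\le2\xi\int|1-e^{-\phi}|\,dm<\infty.$$
Also, $x\notin\gamma$ for $\mu$-a.e.\ $\gamma$, by (B). So, for $\mu$-a.e.\
$\gamma$, all the numbers $|\phi(x-y)|$, $y\in\gamma$, are finite, only finitely
many exceed~$1$, and the rest are summable. Thus $e^{-W}>0$ $\sigma$-a.e. Now
apply \eqref{GNZ} to $h(\gamma,x)=\one_N(\gamma)$, for which the left-hand side
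is zero.\qed

\section{The bilinear form $\E$ and its closability}\label{s3}

Let $\FC$ be the algebra of cylinder functions
\begin{equation}\label{cyl}
F(\gamma)=g(\la\varphi_1,\gamma\ra,\dots,\la\varphi_N,\gamma\ra),
\qquad\gamma\in\G,
\end{equation}
where $\varphi_1,\dots,\varphi_N\in\D$ and $g$ is smooth on $\R^N$ and bounded
together with all its derivatives. This algebra contains $1$ and generates the
Borel $\sigma$-algebra, so it is dense in $L^2(\mu)$. For $F\in\FC$, put
$$DF(\gamma,x):=\nabla_xF^+(\gamma,x).$$
Since $|DF(\gamma,x)|\le\sum_i\|\partial_ig\|_\infty|\nabla\varphi_i(x)|$, the
field $DF$ belongs to $\HH:=L^2(\G\times\Rd\to\Rd;\sigma)$. Formula
\eqref{form} reads
$$\E(F,G)=(DF,DG)_\HH,\qquad F,G\in\FC.$$
We write $\E(F):=\E(F,F)$.

\begin{lem}\label{key}
Let $F_n\in\FC$, and suppose that $F_n\to F$ in $L^2(\mu)$ and $DF_n\to U$ in
$\HH$. Then $U=0$ $\sigma$-a.e.\ on the set $\{F^+=0\}$.
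\end{lem}

\pf After passing to a subsequence, $F_n\to F$ $\mu$-a.e., and so
$F_n^+\to F^+$ $\sigma$-a.e.\ by Lemma~\ref{insert}. Take a Borel set
$A\subset\G$, a vector field $v\in C_0^\infty(\Rd\to\Rd)$, and $k\in\N$.
Integrating by parts in $x$, we get
$$\bigg|\int_{A\times\Rd}\frac{\la DF_n,v\ra}{1+(kF_n^+)^2}\,d\sigma\bigg|
=\frac1k\,\bigg|\int_{A\times\Rd}\arctan(kF_n^+)\operatorname{div}v\,d\sigma\bigg|
\le\frac{\pi z}{2k}\int|\operatorname{div}v|\,dm.$$
Let first $n\to\infty$ and then $k\to\infty$. By dominated convergence, the
fields $\one_Av/(1+(kF_n^+)^2)$ converge in $\HH$ at each step, and their
iterated limit is $\one_{\{F^+=0\}}\one_Av$. Hence $\one_{\{F^+=0\}}U$ is
orthogonal to $\one_Av$. Since the fields $\one_Av$ span a dense subspace of
$\HH$, the lemma follows.\qed

\begin{thm}\label{closable}
The form $(\E,\FC)$ is well defined on $\mu$-classes and closable on $L^2(\mu)$.
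Its closure $(\E,D(\E))$ is a Dirichlet form with the local property: if
$F,G\in D(\E)$ and the measures $|F|\mu$, $|G|\mu$ have disjoint supports, then
$\E(F,G)=0$.
\end{thm}

\pf Apply Lemma~\ref{key} with $F=0$. For a constant sequence, it shows that $D$
is well defined on $\mu$-classes. For a general sequence, it shows that the
operator $D$ from $L^2(\mu)$ to $\HH$ is closable. Hence $\E$ is closable, and
its closure is $(DF,DG)_\HH$, where $D$ now denotes the closed operator.

If $F\in\FC$, $\psi\in C_{\mathrm b}^\infty(\R)$, and $|\psi'|\le1$, then
$\psi(F)\in\FC$ and $\E(\psi(F))\le\E(F)$ by the chain rule. This Markov
property passes to the closure \cite[Chap.~I, Proposition~4.10]{MR92}, which is
therefore a Dirichlet form.

If $|F|\mu$ and $|G|\mu$ have disjoint supports, then $FG=0$ $\mu$-a.e., and so
$F^+G^+=0$ $\sigma$-a.e. By Lemma~\ref{key}, $DF$ vanishes a.e.\ on $\{F^+=0\}$
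and $DG$ vanishes a.e.\ on $\{G^+=0\}$. Thus $\la DF,DG\ra=0$ $\sigma$-a.e.\qed

We denote by $H$ the non-negative self-adjoint operator in $L^2(\mu)$ which
corresponds to $(\E,D(\E))$.

\section{Quasi-regularity and the diffusion process}\label{s4}

We use the terminology of \cite[Chaps.~III and IV]{MR92}. The space $D(\E)$ has
the Hilbert norm $(\E(F)+\|F\|_{L^2(\mu)}^2)^{1/2}$. An increasing sequence
$(A_n)$ of closed sets is a {\it nest} if the functions in $D(\E)$ which vanish
a.e.\ outside some $A_n$ are dense in $D(\E)$. A set is {\it exceptional} if it
is disjoint from all members of some nest. A function is {\it quasi-continuous}
if its restriction to each member of some nest is continuous. The form is
{\it quasi-regular} if there is a nest of compact sets, a dense subset of $D(\E)$
has quasi-continuous versions, and countably many such versions separate the
points outside an exceptional set.

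Two elementary facts, valid for every Dirichlet form, will be needed
\cite[Chap.~I, Lemma~2.12 and Corollary~4.15]{MR92}.
\begin{description}
\item[(F1)] If $F_n\in D(\E)$, $F_n\to F$ in $L^2(\mu)$, and $\E(F_n)\le C$ for
all $n$, then $F\in D(\E)$, $\E(F)\le C$, and $F_n\to F$ weakly in $D(\E)$.
\item[(F2)] If $F,G\in D(\E)$ are bounded, then $FG\in D(\E)$ and
$$\E(FG)^{1/2}\le\|F\|_\infty\,\E(G)^{1/2}+\|G\|_\infty\,\E(F)^{1/2}.$$
\end{description}

\begin{lem}\label{nest}
Let $A_n\subset\G$ be closed sets, and let $u_n\in D(\E)$ satisfy
$0\le u_n\le\one_{A_n}$, $u_n\to1$ $\mu$-a.e., and $\sup_n\E(u_n)<\infty$. Then
$(A_1\cup\dots\cup A_n)_{n\in\N}$ is a nest.
\end{lem}

\pf Let $F\in\FC$. By (F2) and (F1), $Fu_n\to F$ weakly in $D(\E)$, and $Fu_n$
vanishes outside $A_n$. The weak closure of a linear subspace equals its norm
closure, and $\FC$ is dense in $D(\E)$.\qed

For the rest of this section, we fix $\chi\in C^\infty(\R)$ and $f\in\D$, both
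with values in $[0,1]$, such that
\begin{gather*}
\chi=1\text{ on }(-\infty,1],\qquad\chi=0\text{ on }[3/2,\infty),\\
f=1\text{ on }[-1/2,1/2]^d,\qquad\operatorname{supp}f\subset(-1,1)^d.
\end{gather*}
We also set $\chi(+\infty):=0$.

\begin{prop}\label{qr}
The Dirichlet form $(\E,D(\E))$ is quasi-regular on $\G$.
\end{prop}

\pf The set $\FC$ is dense in $D(\E)$, consists of continuous functions, and has
a countable subset which separates the points of $\G$. So we only have to find a
nest of compact sets. Put
$$w(x):=e^{-|x|^2},\qquad V(\gamma):=\la w,\gamma\ra,\qquad K_n:=\{V\le2n\}.$$
The functions $w_j:=wf(\cdot/j)$ belong to $\D$, and
$V=\lim_j\la w_j,\cdot\ra=\sup_j\la w_j,\cdot\ra$. Hence $K_n$ is closed. It is
compact, because $\gamma(\Lambda)\le2n/\min_\Lambda w$ for $\gamma\in K_n$ and
compact $\Lambda$.

Let $u_n:=\chi(V/n)$. Then $0\le u_n\le\one_{K_n}$. By (B), $V$ is finite
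$\mu$-a.e., and so $u_n\to1$ $\mu$-a.e. As $j\to\infty$, the cylinder functions
$\chi(\la w_j,\cdot\ra/n)$ converge boundedly to $u_n$, and
$$\E\big(\chi(\la w_j,\cdot\ra/n)\big)
\le z\|\chi'\|_\infty^2\int|\nabla w_j|^2\,dm
\le z\|\chi'\|_\infty^2\int\big(|\nabla w|+\|\nabla f\|_\infty w\big)^2\,dm=:C.$$
By (F1), $u_n\in D(\E)$ and $\E(u_n)\le C$. By Lemma~\ref{nest}, $(K_n)$ is a
nest.\qed

We now recall the general existence theorem \cite[Chap.~IV, Theorem~3.5 and
Sect.~6; Chap.~V, Theorem~1.11]{MR92}. For a quasi-regular Dirichlet form with
the local property on a Polish space, there is a strong Markov process, with
paths continuous up to its lifetime, whose transition function $p_t$ has the
following property: for $t>0$ and bounded Borel $F\in L^2(\mu)$, the function
$p_tF$ is a quasi-continuous version of $e^{-tH}F$. Any two such processes are
{\it $\mu$-equivalent}, i.e., their transition functions agree on a common
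invariant Borel set of full measure. Moreover, each exceptional set is disjoint
from some invariant Borel set whose complement is exceptional.

\begin{thm}\label{main}
Let $\mu$ be a Gibbs measure satisfying {\rm(I)} and {\rm(B)}. Then there is a
conservative diffusion
${\bf M}=\big(({\bf X}(t))_{t\ge0},({\bf P}_\gamma)_{\gamma\in\G}\big)$ on $\G$
which is properly associated with $(\E,D(\E))$. That is, for each $t>0$ and each
Borel $F\in L^2(\mu)$, the function
$$\gamma\mapsto p_tF(\gamma):=\int F({\bf X}(t))\,d{\bf P}_\gamma$$
is a quasi-continuous version of $e^{-tH}F$. The process $\bf M$ is unique up to
$\mu$-equivalence. It is $\mu$-symmetric, and $\mu$ is invariant for it.
\end{thm}

\pf By Theorem~\ref{closable} and Proposition~\ref{qr}, the general theorem
applies and gives $\bf M$ and its uniqueness. The remaining points are routine.

Since $\E(1)=0$, we have $e^{-tH}1=1$. Quasi-continuous functions which agree
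a.e.\ agree outside an exceptional set \cite[Chap.~IV, Proposition~3.3]{MR92}.
Hence $p_t1=1$ for all $t\in\N$ on an invariant Borel set $S$ with exceptional
complement. We turn the points outside $S$ into traps. This makes $\bf M$
conservative, and alters $p_tF$ only on an exceptional set.

If $F\ge0$ is in $L^2(\mu)$, then $p_t(F\wedge k)\uparrow p_tF$ pointwise, and
$e^{-tH}(F\wedge k)\to e^{-tH}F$ in $D(\E)$ by the spectral theorem. So $p_tF$ is
a quasi-continuous version of $e^{-tH}F$ by \cite[Chap.~III,
Proposition~3.5]{MR92}, and the same follows for all $F\in L^2(\mu)$ by linearity.
Finally, self-adjointness of $e^{-tH}$ and monotone convergence give
$\int G\,p_tF\,d\mu=\int F\,p_tG\,d\mu$ for all Borel $F,G\ge0$. The choice $G=1$
shows that $\mu$ is invariant.\qed

\begin{rem}{\rm
Theorem~\ref{main} contains \cite[Theorem~6.1]{KLR} and is strictly more general.
For instance, let $\phi\ge0$ be finite, vanish outside the unit ball, and be such
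that $e^\phi$ is integrable over no nonempty open subset of that ball. For small
$z$, the second class of Section~\ref{s2} contains a Gibbs measure for $\phi$,
although (A2) and (A3) both fail.}
\end{rem}

The same nest criterion shows that, for $d\ge2$, the particles do not collide
(cf.\ \cite[Theorem~6.3]{KLR}).

\begin{thm}\label{collide}
If $d\ge2$, then the set $\G\setminus\Gamma$ is exceptional.
\end{thm}

\pf A countable union of exceptional sets is exceptional. So it suffices to
consider, for fixed $a\in\N$, the set $N_a$ of all $\gamma$ which have a multiple
point in $[-a,a]^d$. For $n\in\N$ and $i\in I_n:=\Z^d\cap[-an,an]^d$, let
$f_i(x):=f(nx-i)$. This function is supported in the cube
$Q_i:=n^{-1}(i+(-1,1)^d)$. Put
$$u_n:=\prod_{i\in I_n}\chi(\la f_i,\cdot\ra)\in\FC,\qquad
A_n:=\big\{\gamma\in\G\mid\la f_i,\gamma\ra\le3/2\text{ for all }i\in I_n\big\}.$$
Then $A_n$ is closed and $0\le u_n\le\one_{A_n}$. At each point of $[-a,a]^d$ some
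$f_i$ equals $1$, so $A_n\cap N_a=\varnothing$. If $\gamma\in\Gamma$ and $n$ is
large, then no $Q_i$, $i\in I_n$, contains two points of $\gamma$, and hence
$u_n(\gamma)=1$.

If $\gamma(Q_i)=0$, then $\chi'(\la f_i,\gamma+\delta_x\ra)=\chi'(f_i(x))=0$.
Since each $x$ lies in at most $2^d$ of the cubes, it follows that
$$|Du_n(\gamma,x)|^2\le2^d\|\chi'\|_\infty^2\sum_{i\in I_n}
\gamma(Q_i)\,|\nabla f_i(x)|^2.$$
Therefore, by (B),
$$\E(u_n)\le2^dz\|\chi'\|_\infty^2\,(2an+1)^d\,\xi\Big(\frac2n\Big)^d\,
n^{2-d}\int|\nabla f|^2\,dm\le\operatorname{const}\cdot\,n^{2-d}.$$
For $d\ge2$ this is bounded in $n$, and Lemma~\ref{nest} yields a nest disjoint
from $N_a$.\qed

\begin{cor}
If $d\ge2$, then Theorem~{\rm\ref{main}} holds with $\Gamma$ in place of $\G$.
\end{cor}

\pf By Theorem~\ref{collide}, there is a nest $(B_n)$ of subsets of $\Gamma$. The
termwise intersection of two nests is a nest \cite[Chap.~III]{MR92}, so
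$(B_n\cap K_n)$ is a nest of compact subsets of $\Gamma$. Thus the form is also
quasi-regular and local on the Polish space $\Gamma$, and the proof of
Theorem~\ref{main} applies there.\qed

\section{Scaling limit of the Dirichlet form}\label{s5}

We finish with a shortened version of the computation which proves
\cite[Theorem~7.1]{KLR}, now without (A1)--(A3). Let $z=1$, and let $\mu$ belong
to the second class of Section~\ref{s2}. Denote by $\rho$ its constant density,
and by $c:=\rho+\int(k_\mu^{(2)}(x,0)-\rho^2)\,m(dx)$ its compressibility. For
$\epsilon>0$, set
$$S_\epsilon\gamma:=\epsilon^{d/2}\int\delta_{\epsilon x}\,\gamma(dx)
-\epsilon^{-d/2}\rho\,m\in\D'.$$
By a theorem of T.~Brox \cite[Theorem~6.5]{Brox}, the image of $\mu$ under
$S_\epsilon$ converges weakly, as $\epsilon\to0$, to the centered Gaussian measure
$\nu_c$ on $\D'$ with covariance $c\operatorname{Id}$.

Let $F$ be a function of the form \eqref{cyl} on $\D'$, and write
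$\varphi:=(\varphi_1,\dots,\varphi_N)$. The Dirichlet forms of the scaled process
$S_\epsilon{\bf X}(\epsilon^{-2}t)$ and of the limiting Ornstein--Uhlenbeck
process of \cite{KLR} are given on such $F$ by
\begin{align*}
\E_\epsilon(F)&:=\epsilon^{-2}\,\E(F\circ S_\epsilon),\\
\E_{\nu_c}(F)&:=\int\nu_c(d\omega)\int m(dx)\,
\Big|\sum_{i=1}^N\partial_ig(\la\varphi,\omega\ra)\nabla\varphi_i(x)\Big|^2.
\end{align*}

\begin{thm}
For all cylinder functions $F,G$ on $\D'$, we have
$\E_\epsilon(F,G)\to\E_{\nu_c}(F,G)$ as $\epsilon\to0$.
\end{thm}

\pf By polarization, we may take $G=F$. For $s\ge0$ and $y\in\R^N$, put
$$\Phi_s(y):=\int\Big|\sum_{i=1}^N\partial_ig(y+s\varphi(x))
\nabla\varphi_i(x)\Big|^2\,m(dx).$$
Since $S_\epsilon(\gamma+\delta_x)=S_\epsilon\gamma+\epsilon^{d/2}\delta_{\epsilon x}$,
the substitution $x\mapsto x/\epsilon$ gives
$$\E_\epsilon(F)=\int\Phi_{\epsilon^{d/2}}(\la\varphi,S_\epsilon\gamma\ra)\,
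\mu(d\gamma).$$
The first and second derivatives of $g$ are bounded, so $\Phi_0$ is bounded and
continuous, and $\|\Phi_s-\Phi_0\|_\infty\le\operatorname{const}\cdot\,s$. By
Brox's theorem, $\E_\epsilon(F)$ therefore converges to
$\int\Phi_0(\la\varphi,\omega\ra)\,\nu_c(d\omega)=\E_{\nu_c}(F)$.\qed

\end{document}
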